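# Quadrant walks with interacting boundaries: asymptotics in every phase and the chi law at criticality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the asymptotics of the weighted number of excursions for every nonsingular small-step walk in the quadrant, with arbitrary boundary weights. This includes a local limit theorem for reflected random walks in the quarter plane, with or without drift. As the weight of one axis increases, the number of contacts with it passes from a discrete law to a Gaussian law. At the transition it follows the chi distribution with $\pi/\theta$ degrees of freedom, where $\theta$ is the correlation angle of the steps. When both axes are critical, the exponent is not universal: it depends on the third moments of the steps.

## 1. Introduction

### Previous results

Banderier, Kuba, Wagner and Wallner [BKWW] proved that a Gibbs-weighted parameter of a composition scheme passes from a discrete law, through a Mittag-Leffler law, to a Gaussian law. Write $\chi(\nu)$ for the law with density proportional to $x^{\nu-1}e^{-x^2/2}$ on $(0,\infty)$. For boundary contacts of quadrant walks, they treat three step sets that factor into one-dimensional walks and find the critical law $\chi(2)$. From an exact formula of Krattenthaler they obtain $\chi(2m)$ for $m$-watermelons; the case $m=2$ is a quadrant model. General quadrant walks have no such factorisation or formula. To our knowledge, the best results for them are the following.

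- **No interaction.** Excursions grow like $C\mu^nn^{-1-\pi/\theta}$ [DW, BRS].
- **Interacting boundaries.** The phase diagram is known for particular solvable models, notably in [TOR]. Generating functions are known for some models with a finite group [BOR, BOX]. Their nature is classified for the singular models [Bo], which have no excursions.
- **Reflected random walks.** At zero drift, tail exponents and moments of passage times are known [AIM, CMW]. With drift, the spatial asymptotics of Green functions are known [IR], and contacts are studied in [HR].

We obtain exact asymptotics in time, and limit laws, without any solvability assumption.

### Models

A *model* is a nonnegative matrix $P(z,z+s)$, with $z,z+s\in\mathbb Z_+^2$ and $s\in\{-1,0,1\}^2$. With finitely many exceptions, its entries are $p^1_s$ if $z$ or $z+s$ lies on the horizontal axis (axis 1), $p^2_s$ for the vertical axis (axis 2), and $p_s$ otherwise.

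Let $\Gamma\subset\mathbb Z^3$ be the group generated by $\{(1,s):p_s>0\}$. Let $E$ be the set of points of $\mathbb Z_+^2$ in its spatial projection. We assume:

- **(H1)** The support of $p$ lies in no closed half-plane through $0$.
- **(H2)** Every step of positive weight has $(1,s)\in\Gamma$, and $P$ is irreducible on $E$. Each $p^i$ charges a step onto axis $i$ and a step off it.

The condition involving $\Gamma$ is vacuous for aperiodic $p$. The period $d$ is the least $n>0$ with $(n,0,0)\in\Gamma$.

Put $Z_n=P^n(0,0)$ and $Z(t)=\sum Z_nt^n=1/(1-F(t))$, where $F(t)=\sum f_nt^n$ counts first returns. The *Gibbs measure* chooses a loop of length $n$ at $0$ with probability proportional to its weight. Let $L_n^i$ be its number of contacts with axis $i$.

**Normalisation.** Let $S(x,y)=\sum p_sx^{s_1}y^{s_2}$ attain its minimum $\mu$ on $(0,\infty)^2$ at $(x_0,y_0)$. Divide $P$ by $\mu$, and conjugate it by the function $x_0^{z_1}y_0^{z_2}$ times a suitable constant on each axis. This divides $Z_n$ by $\mu^n$ and preserves the Gibbs measure. We may therefore assume that $p$ is the law of a centred step $\xi$, and that
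$$\sum_{s_2=-1}p^1_s=w_1:=\mathbb P(\xi_2=-1),\qquad \sum_{s_1=-1}p^2_s=w_2:=\mathbb P(\xi_1=-1).$$
Define, and symmetrically for axis 2,
$$M_1=\sum_{s_2\ge0}p^1_s,\quad q_1=\sum_{s_2=1}p^1_s,\quad e_1=\sum_{s_2=-1}(p^1_s-p_s)s,\quad v_1=\sum_{s_2\ge0}p^1_s\,s+\frac{q_1}{w_1}e_1 .$$
Axis $i$ is *subcritical*, *critical* or *supercritical* according as $M_i<1$, $M_i=1$ or $M_i>1$.

Let $\Sigma$ be the covariance of $\xi$. The map $\Sigma^{-1/2}$, followed by a rotation, sends the quadrant to the wedge
$$W=\{re^{i\varphi}:0\le\varphi\le\theta\},\qquad \cos\theta=-\Sigma_{12}/\sqrt{\Sigma_{11}\Sigma_{22}}.$$
Lengths and angles are measured in $W$. For a critical axis, let $\delta_i\in(-\frac\pi2,\frac\pi2)$ be the angle from the inward normal to $v_i$, counted positive towards the vertex. Set
$$\lambda=\begin{cases}\pi/\theta&\text{if both axes are subcritical,}\\ \pi/(2\theta)&\text{if one is critical and the other subcritical,}\\ |\delta_1+\delta_2|/(2\theta)&\text{if both are critical.}\end{cases}$$

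An *arch* is a half-plane path from the boundary to the boundary with no contact in between. Let $H_i(x,t)$ count arches with weights $p,p^i$, where $t$ marks length and $x$ marks displacement. If $M_i>1$, let $t_i\in(0,1)$ solve $\min_xH_i(x,t_i)=1$ (see §6). Otherwise put $t_i=1$. Let $t_*=\min(t_1,t_2)$.

### New results

Limits are taken along $n\in d\mathbb Z$, and $c,C$ denote positive constants.

**Theorem 1.** If $F(t_*)\in(1,\infty]$, then $Z_n\sim CR^{-n}$, where $R<t_*$ and $F(R)=1$. Otherwise $Z_n$ is asymptotic to $Ct_*^{-n}$ times the following factor.

| | $F(t_*)<1$ | $F(t_*)=1$ |
|---|---|---|
| some $M_i>1$ | $n^{-3/2}$ | $n^{-1/2}$ |
| $M_1,M_2\le1$ and $\lambda>0$ | $n^{-1-\lambda}$ | $n^{\lambda-1}$ if $\lambda<1$; $1/\log n$ if $\lambda=1$; $1$ if $\lambda>1$ |
| $M_1=M_2=1$ and $\lambda=0$ | $1/(n\log^2n)$ | $1/n$ |

For stochastic $P$, this is the local limit theorem for random walks in the quarter plane.

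**Theorem 2.** Suppose $F(t_*)<1$.

(a) If $M_1<1$ and $M_2\le1$, then $L^1_n$ converges in law.

(b) If $M_1=1$ and $M_2<1$, then $|v_1|L_n^1/\sqrt n$ converges in law to $\chi(\pi/\theta)$.

(c) If $M_1=M_2=1$, then $(|v_1|L^1_n,|v_2|L^2_n)/\sqrt n$ converges to a law on $(0,\infty)^2$ that depends only on $\theta,\delta_1,\delta_2$.

(d) If $t_1<t_2$, then $L_n^1$ is asymptotically Gaussian, with mean and variance of order $n$.

**Corollary 3.** Take any weighted step set satisfying (H1). Give Boltzmann weights $a$ and $b$ to the two axes and $c_0$ to the origin. The critical weights are $a_c=1/(1-w_1)$ and $b_c=1/(1-w_2)$, and
$$\tan\delta_1=\frac{\mathbb E[\xi_1\xi_2^2]}{\sqrt{\det\Sigma}},\qquad \tan\delta_2=\frac{\mathbb E[\xi_1^2\xi_2]}{\sqrt{\det\Sigma}}.$$

(i) If $b=1$ and $c_0=a$, then $F(t_*)<1$ for all $a>0$. The contact law is thus discrete for $a<a_c$, $\chi(\pi/\theta)$ for $a=a_c$, and Gaussian for $a>a_c$.

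(ii) At $(a_c,b_c)$ we have $F(1)=c_0\big(1-w_1-w_2+\min(p_{(1,1)},p_{(-1,-1)})\big)$.

The laws $\chi(2)$ and $\chi(4)$ of [BKWW] are the cases $\theta=\pi/2$ and $\theta=\pi/4$. Typically $\pi/\theta$ is irrational. With $c_0=a_cb_c$, part (ii) gives the following unnormalised asymptotics.

| Steps | $(a_c,b_c)$ | $Z_n\sim$ |
|---|---|---|
| N, S, E, W | $(4/3,4/3)$ | $C\,4^n/(n\log^2n)$ |
| NE, S, W (Kreweras) | $(3/2,3/2)$ | $C\,3^nn^{-5/4}$ |
| NE, NW, S | $(2,4/3)$ | $C\,8^{n/2}n^{-1-\arccos(1/3)/(2\pi)}$ |

An integer sequence asymptotic to $C\rho^nn^\kappa$ with $\kappa$ irrational is not D-finite [BRS, Theorem 3]. Apply this to $3^{4k}Z_{4k}$ in the last row. That model is D-finite without interaction and was left unsolved for general $(a,b)$ in [BOR]. It is not D-finite at these weights.

We do not compute the constants $C$ or the law in Theorem 2(c).

**Methods.** Sections 2–3 adapt the scheme of [DW] to oblique reflection, using the harmonic functions of [VW], Lyapunov functions as in [AIM], and Nash's method. Section 5 uses the Sommerfeld–Malyuzhinets method from wedge diffraction [M]. Section 6 uses Wiener–Hopf factorisation.

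## 2. The chain killed near the corner

In Sections 2–5 we assume $M_1,M_2\le1$ and work in $W$. Let $D=E\cap\{|z|\le R_0\}$, with $R_0$ large. The restriction $Q$ of $P$ to $E\setminus D$ is substochastic. It defines a chain $X$ with lifetime $\tau$ and contact counts $L_n=(L^1_n,L^2_n)$.

Let $m=w_i/q_i$ on axis $i$ minus the origin, and $m=1$ elsewhere. The *dual* $P^*(z,z')=m(z')P(z',z)/m(z)$ is a normalised model with the same $\Sigma,M_i,q_i$. In particular $mQ\le m$. Substitution gives $v_1+v_1^*=(q_1/w_1)\mathbb E[\xi_2\xi]$, whose image in $W$ is normal to side 1. Hence $\delta_i^*=-\delta_i$ on critical axes. Apart from $t_*$, stars refer to the dual.

On a subcritical axis put $\delta_i=\delta_i^*=\pi/2$. Let
$$\alpha=(\delta_1+\delta_2)/\theta,\qquad \gamma=\max(\alpha,0),\qquad\text{so that}\quad\lambda=(\gamma+\gamma^*)/2 .$$
Put $U=r^\alpha\cos(\alpha\varphi-\delta_1)$ if $\alpha\neq0$, and $U=\log r+\varphi\tan\delta_1$ if $\alpha=0$. This function is harmonic, vanishes on subcritical sides, and satisfies $v_i\cdot\nabla U=0$ on critical sides.

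Let $u=U$ if $\alpha>0$, and $u=1$ otherwise. Let $g(r)=r^\gamma$ if $\alpha\ne0$, and $g(r)=\log(2+r)$ if $\alpha=0$. The sequence
$$\kappa_n=\frac1{n\,g(\sqrt n)\,g^*(\sqrt n)}$$
is regularly varying and summable.

**Lemma 4.** There is $V\ge0$ with $QV=V$ and $V(z)=g(|z|)\big(u(z/|z|)+o(1)\big)$ as $|z|\to\infty$.

*Proof.* Let $f$ be smooth and homogeneous of degree $\sigma$. Fix a small $\varepsilon>0$. Put $\tilde f(z)=f(z-e_i/w_i+\varepsilon v_i)$ on a critical axis, $\tilde f=(1-\varepsilon)f$ on a subcritical axis, and $\tilde f=f$ elsewhere.

A *strip* is an axis together with the adjacent row. After the shift, the mean jumps in the two rows of a critical strip are $(1-\varepsilon q_i)v_i$ and $\varepsilon w_iv_i$. Taylor's formula gives
$$(P-1)\tilde f=\begin{cases}\frac12\Delta f+O(r^{\sigma-3})&\text{off the strips,}\\ k(z)\,v_i\cdot\nabla f+O(r^{\sigma-2})&\text{on a critical strip,}\\ -k(z)f+O(r^{\sigma-1})&\text{on a subcritical strip,}\end{cases}\tag{1}$$
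where $k$ takes finitely many positive values. This also holds for the logarithmic $U$, with $\sigma=0$.

Put $\delta_i'=\delta_i-\varepsilon$ if $\alpha\ge0$, and $\delta'_i=\delta_i+\varepsilon$ if $\alpha<0$. Let $\alpha',U'$ be the corresponding exponent and function. Then $U'>0$ on $W\setminus\{0\}$, and on critical sides
$$v_i\cdot\nabla U'=|v_i|\,\alpha'\sin(\delta_i'-\delta_i)\,r^{\alpha'-1}.$$
Define a function $\psi$ of degree $\sigma$ as follows.

- If $\alpha>0$, let $\psi=(U')^{\sigma/\alpha'}$ with $\max(0,\alpha-1)<\sigma<\alpha'$.
- If $\alpha<0$, let $\psi=(U')^{\sigma/\alpha'}$ with $\alpha'<\sigma<0$.
- If $\alpha=0$, let $\psi=-(U')^{\sigma/\alpha'}$ with $\sigma=-1/2<\alpha'$.

In each case $\Delta\psi<0$, $v_i\cdot\nabla\psi<0$ on critical sides, and $\psi>0$ on subcritical sides. Also $\sigma>\alpha-1$. So (1) gives $(1-P)\tilde\psi\ge|(1-P)\tilde U|$ outside $D$ when $R_0$ is large.

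Suppose $\alpha\ge0$, and put $h_\pm=\tilde U\pm(\tilde\psi+C)$. For large $C$ we have $h_+\ge\max(h_-,0)$, and $h_-\le0$ on the boundary of $D$. Thus $Qh_+\le h_+$ and $Qh_-\ge h_-$. The limit $V=\lim Q^nh_+$ lies between $h_-$ and $h_+$ and has the required properties.

If $\alpha<0$, take $V(z)=\mathbb P_z(\tau=\infty)$. Optional stopping gives $V\ge1-C\tilde\psi$. ∎

**Lemma 5.** For $n\ge1$, $j\ge0$ and $z,z'\notin D$:

(i) $Q^n(z,z')\le C/n$.

(ii) $\mathbb E_z[(|X_n-z|+|L_n|)^j;\tau>n]\le C_jn^{j/2}$.

(iii) If $|z|\le\sqrt n$, then $\mathbb E_z[(|X_n|+|L_n|)^j;\tau>n]\le C_jn^{j/2}g(|z|)/g(\sqrt n)$.

*Proof.* (i) Take norms with respect to $m$, and extend functions by zero on $D$. The quantity $\mathcal D_k(f)=\|f\|_2^2-\|Q^kf\|_2^2$ increases with $k$ and is at least
$$\sum_z(m-mQ^k)(z)f(z)^2+\frac12\sum_{y,z,z'}m(y)Q^k(y,z)Q^k(y,z')\big(f(z)-f(z')\big)^2 .$$
Choose $k_0$ with $\{0\}\times k_0\mathbb Z^2\subset\Gamma$. Let $z,z'$ be neighbours in a coset of $k_0\mathbb Z^2$.

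If they are far from $D$, they have a common $k$-step predecessor with $k$ bounded. Indeed, move both backwards deep into the interior by equally many steps. The resulting difference $y$ is bounded and has $(0,y)\in\Gamma$, so it is a difference of two sums of equally many bulk steps. If instead $z,z'$ are near $D$, irreducibility gives $m-mQ^k>0$ there for some bounded $k$.

Hence, for some fixed $k$, $\mathcal D_k(f)$ dominates a multiple of the nearest-neighbour energy on each coset. Each coset meets the quadrant in a copy of $\mathbb Z_+^2$. Nash's inequality on $\mathbb Z_+^2$ therefore gives $\|f\|_2^4\le C\mathcal D_k(f)\|f\|_1^2$. Since $Q$ contracts $\ell^1(m)$, iteration gives $\|Q^n\|_{1\to2}\le Cn^{-1/2}$. The same holds for $Q^*$, and (i) follows.

(ii) Let $\psi_0=r\sin(\pi\varphi/\theta)$. On the axes $\psi_0=0$ and $P\psi_0\ge c$. Elsewhere $(P-1)\psi_0=O(1/r)$, because $e_i$ is parallel to axis $i$. It follows that $(P-1)\psi_0^2\le C$ everywhere. For $z$ on an axis, optional stopping and (i) give
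$$c\,\mathbb E_z|L_{n\wedge\tau}|\le C\sqrt n+C\sum_{k<n}\mathbb E_z[|X_k|^{-1};\tau>k]\le C\sqrt n .$$
The Markov property extends this to all $z$ and all moments. Finally, $X_n-z$ is a martingale with bounded increments plus $O(1+|L_n|)$, as one sees by shifting axis $i$ by $-e_i/w_i$.

(iii) Put $\pi_k=\mathbb P_z(\tau>k)$ and $\Pi_n=\max_{1\le k\le n}\pi_kg(\sqrt k)$. Cut $[0,n]$ at the times $\lfloor n/2^i\rfloor$. By (ii), the increment starting at time $k$ has $j$th moment at most $C_jk^{j/2}\pi_k$ on survival. For $j>\gamma$, Minkowski's inequality gives
$$\mathbb E_z[(|X_n|+|L_n|)^j;\tau>n]\le C_jn^{j/2}\,\Pi_{n/2}/g(\sqrt n).\tag{2}$$
By (i) and (ii), uniformly in $y$ and for $\varepsilon\sqrt n\ge1$,
$$\mathbb P_y\big(\operatorname{dist}(X_n,\partial W)\le\varepsilon\sqrt n,\ \tau>n\big)\le\inf_{A\ge1}C(A^{-1}+A\varepsilon)\le C\sqrt\varepsilon.\tag{3}$$
For large $n$, we have $V\ge c_{\varepsilon,A}\,g(\sqrt n)$ at points of modulus at most $A\sqrt n$ whose distance to $\partial W$ exceeds $\varepsilon\sqrt n$. Since $Q^nV=V$, we obtain
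$$\pi_ng(\sqrt n)\le C(\sqrt\varepsilon+A^{-j})\Pi_{n/2}+C_{\varepsilon,A}V(z).$$
Choose $\varepsilon,A$ so that the first coefficient is below $1/2$. Induction from $n\asymp|z|^2$ gives $\Pi_n\le Cg(|z|)$. Now (2) and Hölder's inequality prove (iii). ∎

The case $j=0$ of (iii) holds trivially when $|z|>\sqrt n$. Splitting a path into two or three parts and using the dual, we get
$$Q^n(z,z')\le \frac{Cg(|z|)}{n\,g(\sqrt n)},\qquad Q^n(z,z')\le C\kappa_n\,g(|z|)\,g^*(|z'|).\tag{4}$$

## 3. The local limit theorem

Let $B$ be Brownian motion in $W$ with reflection term $\sum v_i\,d\ell^i$ on the critical sides. Kill it on the subcritical sides and at the vertex. Put $\ell^i=0$ for a subcritical side, and let $\mathcal Q_t$ be the semigroup of $(B,\ell)$.

**Lemma 6.** Let $z_n/\sqrt n\to x\in W^\circ$, and let $f\in C_c(W^\circ\times\mathbb R_+^2)$. Then
$$\mathbb E_{z_n}\big[f\big((X_{\lfloor nt\rfloor},L_{\lfloor nt\rfloor})/\sqrt n\big);\tau>nt\big]\to\mathcal Q_tf(x,0).$$

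*Proof.* Shift axis $i$ by $-e_i/w_i$. Until it meets a subcritical axis, $X$ is then a martingale with bounded increments plus $\sum v_iL^i$. The increments have identity covariance off the strips, and the time spent in the strips is $O_{\mathbb P}(\sqrt n)$. So the rescaled martingale converges to Brownian motion.

Until the rescaled process reaches radius $\eta$, it meets only one side at a time. Continuity of the half-plane Skorokhod map gives joint convergence up to that time. On reaching a subcritical axis, the walk dies within $O_{\mathbb P}(1)$ steps, because its distance to that axis is a recurrent walk.

It remains to let $\eta\to0$. If $\alpha>0$, the supermartingale $\tilde\psi(X)$ bounds the probability of returning from radius $\eta$ to the support of $f$ by $C\eta^\sigma$. If $\alpha\le0$, the local martingale $U(B)$ shows that $B$ never reaches the vertex. ∎

Call a family of measures $(\mathsf N_t)_{t>0}$ on $W\times\mathbb R_+^2$ *admissible* if:

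- $\mathsf N_{t+s}=\mathsf N_t\mathcal Q_s$ and $\mathsf N_t(u)=1$;
- $\mathsf N_t((|x|+|\ell|)^j)\le C_jt^{(j-\gamma)/2}$ for all $j\ge0$;
- the $x$-marginal of $\mathsf N_t$ has a density bounded by $Ct^{-1-\gamma/2}$.

**Lemma 7.** There is at most one admissible family. It is carried by $\{\ell^i>0\}$ for each critical side $i$.

*Proof.* The probability measures $u\mathsf N_t$ are the marginals of a continuous Markov process, the Doob transform of $(B,\ell)$ by $u$. The bounds make $(|B_t|+|\ell_t|)/\sqrt t$ and $\sqrt t/|B_t|$ tight.

Use the clock $\int dt/|B_t|^2$. The angle is then a Brownian motion on $[0,\theta]$ with drift $\partial_\varphi\log u$, reflected at the critical ends. This drift is nonincreasing in $\varphi$. The process $\log|B|$ is an independent Brownian motion with drift $\gamma$, plus a linear combination of the boundary local times of the angle.

Take the processes of two admissible families, and couple them from a small time $t$. First drive the angles by opposite noises. Drift and reflection only reduce their distance, so they meet in a tight clock time. Then keep the angles equal and drive the log-radii by opposite noises. Their difference is tight, so they too meet in a tight clock time. Afterwards let both processes follow the same path.

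During the coupling both radii are $O_{\mathbb P}(\sqrt t)$. It therefore uses real time $O_{\mathbb P}(t)$ and local time $O_{\mathbb P}(\sqrt t)$. Letting $t\to0$ and using continuity of paths shows that the families agree.

The angle also reaches each critical end in a tight clock time. Letting $t\to0$ gives the last assertion. ∎

Let $|z_n|=o(\sqrt n)$, with $V(z_n)/g(|z_n|)\to\vartheta$. Consider the measures
$$\frac{g(\sqrt n)}{g(|z_n|)}\,\mathbb P_{z_n}\Big((X_{\lfloor nt\rfloor},L_{\lfloor nt\rfloor})/\sqrt n\in\cdot\,,\ \tau>nt\Big).\tag{5}$$
By Lemma 5 and (4), they have subsequential limits along any countable dense set of times, and the limits obey the two bounds above. Lemma 6 gives the semigroup relation, which extends the limit family to all times. Lemmas 4 and 5 show that $u$ has integral $\vartheta$. If $\vartheta=0$, the limits therefore vanish.

A fixed starting point with $V>0$ shows that an admissible family $\mathsf N$ exists. By Lemma 7, **the measures (5) converge to $\vartheta\mathsf N_t$**. Uniqueness also shows that $\mathsf N_t$ is $t^{-\gamma/2}$ times the image of $\mathsf N_1$ under dilation by $\sqrt t$.

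For $h\in\mathbb R_+^2$, let $\rho_t^h(x)$ be the density of $\int e^{-h\cdot\ell}\,\mathsf N_t(dx,d\ell)$. Comparison with the Dirichlet heat kernel shows that $\rho_t^0>0$ almost everywhere. Define a random vector $\zeta$ by
$$\mathbb E e^{-h\cdot\zeta}=\int\rho^h_{1/2}\,\rho^{*h}_{1/2}\,dx\Big/\int\rho^0_{1/2}\,\rho^{*0}_{1/2}\,dx .$$
Then $\zeta^i>0$ almost surely for each critical side.

**Proposition 8.** There is $C_0>0$ such that, whenever $|z|,|z'|=o(\sqrt n)$ and $(n,z'-z)\in\Gamma$,
$$\kappa_n^{-1}\,\mathbb E_z\big[e^{-h\cdot L_n/\sqrt n};X_n=z',\tau>n\big]=C_0V(z)V^*(z')m(z')\,\mathbb Ee^{-h\cdot\zeta}+o\big(g(|z|)g^*(|z'|)\big).$$

*Proof.* Divide by $g(|z|)g^*(|z'|)$. Pass to a subsequence along which $V/g$, $V^*/g^*$ and $m(z')$ converge. Cut the path at times $k=\lfloor(1-\varepsilon)n/2\rfloor$ and $n-k$, at positions $y$ and $y'$. By (3), (4) and their duals, positions within $\eta\sqrt n$ of $\partial W$ contribute $O(\sqrt\eta)$, uniformly in $\varepsilon<1/2$.

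For the remaining $y,y'$, replace the middle kernel by that of the free walk. The error is at most $C(\varepsilon n)^{-1}e^{-c\eta^2/\varepsilon}$. Indeed, a path that meets a strip or $D$ does so in its first or second half. Apply Hoeffding's maximal inequality to that half, reversed if necessary, and the bound of Lemma 5(i) to the other half.

All pairs that occur satisfy $(n-2k,y'-y)\in\Gamma$. So the classical local limit theorem replaces $n$ times the free kernel by a fixed multiple of the Gaussian density of variance $\varepsilon$. Apply the convergence of (5) to the first part and to the reversed last part.

Finally let $\varepsilon\to0$ and then $\eta\to0$. The densities are bounded and integrable, and by scaling they are $L^2$-continuous in $t$. The limit is therefore a fixed multiple of $\int\rho^h_{1/2}\rho^{*h}_{1/2}$. ∎

## 4. Theorems 1 and 2 without a supercritical axis

For $z,z'\in D$, let $A_n(z,z')$ be the weight of $n$-step paths from $z$ to $z'$ that avoid $D$ in between. By Proposition 8, $A_n(z,z')/\kappa_n$ converges along those $n$ with $(n,z'-z)\in\Gamma$. By irreducibility, at least one of these limits is positive. Inserting $e^{-h\cdot L_n/\sqrt n}$ multiplies every limit by $\mathbb Ee^{-h\cdot\zeta}$. The matrix $A=\sum A_n$ is finite.

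The series $F$ is a rational function of the entries of $\sum A_nt^n$, so it is meromorphic in $|t|<1$. If $F(1)>1$, the root $R$ of $F(R)=1$ therefore lies strictly inside the disc of convergence of $F$. Hence $Z_n\sim CR^{-n}$.

Suppose $F(1)\le1$. By irreducibility, the restriction of $A$ to $D\setminus\{0\}$ has spectral radius less than $1$. Cut a first-return loop of length $n$ at its visits to $D$. If there are $k$ pieces, one has length at least $n/k$. Such loops thus have total weight at most $Ck^Ce^{-ck}\kappa_n$.

For fixed $k$, consider loops in which the pieces other than the longest have total length greater than $J$. Their weight is at most $\varepsilon_J\kappa_n$, where $\varepsilon_J\to0$. So, up to an arbitrarily small multiple of $\kappa_n$, only loops with one piece of length $n-O(1)$ contribute. It follows that
$$f_n\sim C\kappa_n .$$

If $F(1)<1$, then $A$ itself has spectral radius less than $1$, and the same argument applies to all loops. It gives $Z_n\sim C\kappa_n$, and $L_n/\sqrt n\to\zeta$ in law under the Gibbs measure. This proves Theorem 2(c), and 2(b) up to the identification of $\zeta$.

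For 2(a), give each contact with axis 1 an extra weight $y$. The conditions $M_1<1$ and $F(1)<1$ persist for $0<y<1+\varepsilon$, and $\kappa_n$ is unchanged. Hence $\mathbb E y^{L_n^1}$ converges on that interval, which implies convergence in law.

If $F(1)=1$, then $(f_{dn})$ is an aperiodic probability distribution. We apply the standard renewal theorems:

- If $\lambda>1$, the mean is finite and $Z_n\to C$.
- If $f_n\sim Cn^{-2}$, then $Z_n\sim C'/\log n$ [E].
- If $f_n\sim Cn^{-1-\lambda}$ with $0<\lambda<1$, then $Z_n\sim C'n^{\lambda-1}$ [D].
- If $nf_n$ is slowly varying, then $Z_n\sim f_n/(\sum_{k>n}f_k)^2$ [N]. Here this is $C'/n$.

This proves Theorem 1 when $M_1,M_2\le1$.

## 5. The chi law

Let $M_1=1>M_2$. Rescale $\ell=\ell^1$ and $\zeta=\zeta^1$ so that $v=v_1$ is a unit vector. Put
$$\delta=\delta_1,\qquad\nu=\pi/\theta=\gamma+\gamma^*,\qquad\beta=\gamma\theta=\tfrac\pi2+\delta\in(0,\pi),\qquad\omega=\theta-\varphi .$$
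Then $u=r^\gamma\sin\gamma\omega$. Fix $z$ with $V(z)>0$ in (4) and Proposition 8, and use the uniformity in $z'$. This gives
$$\rho_t^h(x)\le Ct^{-1-\nu/2}|x|^{\gamma^*},\qquad \rho_t^h(x)=Ct^{-1-\nu/2}\,\mathbb E[e^{-h\sqrt t\zeta}]\,u^*(x)+o(|x|^{\gamma^*})\quad(x\to0).\tag{6}$$
We identify $\zeta$ by testing $\mathsf N$ against an explicit solution of $\Delta\Phi=\Phi$.

**Step 1: the solution.** For $h=\cosh a>1$ and $|\operatorname{Im}s|<\pi+\theta-\beta$, define
$$\Lambda(s)=-\gamma s+\int_{\mathbb R+i0}\frac{e^{isy}\cos(ay)\sinh(\beta y)}{y\sinh(\pi y)\sinh(\theta y)}\,dy,\qquad\Psi(s)=2\sinh(\nu s)\,e^{\Lambda(s)} .$$
The residue of the integrand at $0$ is $is\gamma/\pi$. Hence $\Lambda$ is even and $\Psi$ is odd. Raising the contour gives $\Psi(s)=e^{\gamma^*s}(1+O(e^{-\operatorname{Re}s/2}))$ as $\operatorname{Re}s\to\infty$. The classical integral
$$2i\int_0^\infty\frac{\sin(xy)\sinh(\beta y)}{y\sinh(\pi y)}\,dy=\log\frac{\cosh\frac{x+i\beta}2}{\cosh\frac{x-i\beta}2},$$
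used at $x=s\pm a$, gives
$$(h+\cosh(s+i\beta))\,\Psi(s+i\theta)=(h+\cosh(s-i\beta))\,\Psi(s-i\theta).\tag{7}$$
In particular, the left side of (7) is odd in $s$. Set
$$\Phi(r,\omega)=\frac1i\int_{\mathbb R}e^{-r\cosh s}\,\Psi(s+i\omega)\,ds .$$
Integration by parts gives $\Delta\Phi=\Phi$, and oddness gives $\Phi=0$ at $\omega=0$.

At $\omega=\theta$ we have $v\cdot\nabla=-\sin\delta\,\partial_r-r^{-1}\cos\delta\,\partial_\omega$. After an integration by parts, $v\cdot\nabla-h$ multiplies the integrand by $-(h+\cosh(s+i\beta))$. So $v\cdot\nabla\Phi=h\Phi$ there, by (7).

The function $\Phi$ decays exponentially at infinity. By dominated convergence, as $\eta\to0$,
$$\eta^{\gamma^*}\Phi(\eta r,\omega)\to 2^{1+\gamma^*}\Gamma(\gamma^*)\,r^{-\gamma^*}\sin\gamma^*\omega\quad\text{in }C^1\text{ on annuli}.\tag{8}$$
This limit does not depend on $h$.

**Step 2: derivatives in $h$.** Let $I_z,K_z$ be the modified Bessel functions. For $j\ge1$ put
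$$k_j(z)=\int_0^\infty\ell^{j-1}e^{-h\ell}K_z(\ell)\,d\ell,\qquad|\operatorname{Re}z|<j.$$
The classical formula $k_1(z)=\pi\sinh(az)/(\sin\pi z\,\sinh a)$ gives $\partial_h^j\cosh(az)=(-1)^{j-1}z\sin(\pi z)k_j(z)/\pi$. Substituting $y=iz$ in $\Lambda$ yields
$$\partial_h^j\Lambda(s)=(-1)^{j-1}\frac i\pi\int_{i\mathbb R}e^{-sz}k_j(z)\frac{\sin\beta z}{\sin\theta z}\,dz .$$
Moving the contour to the right shows that this is $O(e^{-(\min(j,\nu)-\epsilon)\operatorname{Re}s})$ for every $\epsilon>0$. If $j>\nu$, the first possible pole is $z=\nu$.

Fix an integer $N>\nu+1$. Put $\Psi_j=\partial_h^j\Psi$ and $\sigma_j=\min(j,\nu)-\gamma^*$. Faà di Bruno's formula gives, as $\operatorname{Re}s\to\infty$,
$$\Psi_j=O(e^{-(\sigma_j-\epsilon)\operatorname{Re}s}),\qquad \Psi_N=(-1)^N\frac2\theta\sin(\pi\gamma)\,k_N(\nu)\,e^{-\gamma s}+O(e^{-(\gamma+1/2)\operatorname{Re}s}).\tag{9}$$
The second estimate holds because any partition of $N$ into at least two parts $j_i$ has $\sum\min(j_i,\nu)\ge\nu+1$. Both estimates are locally uniform in $\beta$, $h$ and $\operatorname{Im}s$.

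We claim that $\Phi_j=\partial_h^j\Phi$ satisfies, as $r\to0$,
$$\Phi_j=O(r^{\sigma_j-\epsilon}),\qquad\Phi_N=(-1)^N\frac{4\pi}\theta\,k_N(\nu)\,I_\gamma(r)\sin\gamma\omega+o(r^\gamma).\tag{10}$$
For $\sigma_j\le0$ this follows directly from (9).

For $\sigma_j>0$, let $\hat\Psi_j(z)=\int_{\mathbb R} e^{zs}\Psi_j(s)\,ds$. It is odd and holomorphic in $|\operatorname{Re}z|<\sigma_j$, and a contour shift shows that it is $O(e^{-\theta|\operatorname{Im}z|})$. Fourier inversion of $K_{iy}(r)=\frac12\int e^{-r\cosh s+iys}ds$, together with $K_z=\pi(I_{-z}-I_z)/(2\sin\pi z)$, gives
$$\Phi_j=\frac1i\int_{i\mathbb R}I_z(r)\sin(z\omega)\,G_j(z)\,dz,\qquad G_j(z)=\frac{\hat\Psi_j(z)}{\sin\pi z}.\tag{11}$$
Differentiating and transforming (7) gives, for $|\operatorname{Re}z|+1<\sigma_j$,
$$\sin((z+1)\theta-\beta)\hat\Psi_j(z+1)+\sin((z-1)\theta+\beta)\hat\Psi_j(z-1)+2\sin(z\theta)\big(h\hat\Psi_j(z)+j\hat\Psi_{j-1}(z)\big)=0 .$$
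Take $z=0,1,2,\dots$ in turn, using oddness at $z=0$. Since $\sin(k\theta-\beta)\ne0$ for $0\le k<\gamma$, we find $\hat\Psi_j(k)=0$ for all integers $0\le k<\sigma_j$. So $G_j$ is holomorphic in $|\operatorname{Re}z|<\sigma_j$.

If $\gamma$ is not an integer, (9) shows that $G_N$ has a simple pole at $\gamma$, with residue $(-1)^{N+1}2k_N(\nu)/\theta$. The same holds at an integer $\gamma_0$. To see this, let $\gamma\downarrow\gamma_0$ with $\theta$ fixed. The function $(z-\gamma)G_N(z)$ is holomorphic in a fixed small disc about $\gamma_0$, and by (9) it converges uniformly on the boundary circle. Moving the contour in (11) to the right now proves (10).

**Step 3: identification.** Let $\Xi$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. The cutoff $\Xi_\eta=\Xi(re^{\varphi\tan\delta}/\eta)$ satisfies $v\cdot\nabla\Xi_\eta=0$ on the critical side. Itô's formula gives
$$\mathsf N_\varepsilon\big(e^{-\varepsilon/2-h\ell}\,\Xi_\eta\Phi\big)=-\int_\varepsilon^\infty e^{-t/2}\int_W\rho_t^h\,\big(\nabla\Xi_\eta\cdot\nabla\Phi+\tfrac12\Phi\,\Delta\Xi_\eta\big)\,dx\,dt .$$
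The inner integrand is supported on $|x|\asymp\eta$. Let $\eta\to0$ and use (6) and (8):
$$\mathsf N_\varepsilon\big(e^{-\varepsilon/2-h\ell}\,\Phi\big)=c_1\int_\varepsilon^\infty e^{-t/2}\,t^{-1-\nu/2}\,\mathbb Ee^{-h\sqrt t\zeta}\,dt,$$
where $c_1$ is independent of $h$ and $\varepsilon$.

Differentiate $N$ times in $h$ and let $\varepsilon\to0$. By scaling and (10), the term $\mathsf N_\varepsilon(\ell^{N-j}|\Phi_j|)$ is $O(\varepsilon^{(N-j+\sigma_j-\gamma-\epsilon)/2})$. The required moments of $\mathsf N_1$ are finite by (6) and Hölder's inequality. For $j<N$ this tends to zero, because $N-j+\sigma_j-\gamma\ge1$. For $j=N$ we use (10) and $\mathsf N_\varepsilon(u)=1$. Thus $c_1\neq0$, and for all $h>1$,
$$\int_0^\infty e^{-t/2}\,t^{-1-\nu/2}\,\mathbb E\big[(\sqrt t\zeta)^Ne^{-h\sqrt t\zeta}\big]\,dt=C\int_0^\infty\ell^{N-1}e^{-h\ell}K_\nu(\ell)\,d\ell .$$

Both sides are Laplace transforms of positive measures, so these measures coincide. Compare their moments, using
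$$\int_0^\infty\ell^{y-1}K_\nu(\ell)\,d\ell=2^{y-2}\,\Gamma\big(\tfrac{y-\nu}2\big)\Gamma\big(\tfrac{y+\nu}2\big).$$
We get $\mathbb E\zeta^y=C\,2^{y/2}\,\Gamma(\frac{y+\nu}2)$ for all $y\ge N$. Up to a constant factor these are the moments of $\chi(\nu)$, and by Carleman's criterion they determine the measure $x^N\,\mathbb P(\zeta\in dx)$. Since $\zeta>0$ almost surely, $\zeta$ has law $\chi(\nu)$. This proves Theorem 2(b). ∎

## 6. A supercritical axis

We return to lattice coordinates. If all nonzero bulk steps are diagonal, we use only the even sites of the axes, and squared variables in the factorisations below.

For $t<1$, the set $\mathcal C_t=\{(x,y)\in(0,\infty)^2:tS(x,y)<1\}$ is bounded and convex in logarithmic coordinates. Put $S_j(x)=\sum_ip_{(i,j)}x^i$, and define $S_j^1$ likewise. Let $Y$ be the smaller root of $tS(x,Y)=1$. Then
$$H_1=tS_0^1+t\,S_1^1S_{-1}^1\,Y/S_{-1}$$
on the projection of $\mathcal C_t$. This function is strictly convex in $\log x$ and has infinite slope at both ends, so its minimum is interior. The minimum increases continuously from $0$ to $M_1$ as $t$ goes from $0$ to $1$. This justifies the definition of $t_i$.

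Assume $t_*<1$. Let $R$ be the smaller of $t_*$ and the radius of convergence of $Z$, so that $F(R)\le1$. Write $\mathcal C=\mathcal C_R$, with open projections $J_1,J_2$. Put
$$[x_-,x_+]=\{H_1(\cdot,R)\le1\},\qquad[y_-,y_+]=\{H_2(\cdot,R)\le1\}.$$
These intervals meet $J_1$ and $J_2$ respectively. The $i$th is a single point exactly when $t_i=R$. In Steps 1 and 2, each step carries an extra factor $R$.

**Step 1: a lower bound.** Call an arch on axis 1 *bad* if it meets $D$ or axis 2. Suppose $x_+\in J_1$. We claim that, for large $i$, the paths from $0$ to $(i,0)$ made of a fixed prefix and of arches that are not bad have total weight at least $cx_+^{-i}$.

Tilted by $x_+$, the arches form a probability law with exponential tails and nonnegative mean displacement. Let $G$ be the Green function of the resulting one-dimensional walk, killed on $(-\infty,0]$. In terms of the ladder renewal sequences,
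$$G(j,i)=\sum_{k=1}^{\min(i,j)}u_-(j-k)\,u_+(i-k)$$
[S, §19]. Put $\phi(j)=j$ for zero mean and $\phi(j)=1$ for positive mean. The renewal theorem gives $G(j,i)\le C\phi(\min(i,j))$, and $G(j,i)\ge c\phi(j)$ for $i$ large in terms of $j$.

An arch from $j$ is bad with probability $O(e^{-cj})$. Starting from $j_0$, the expected number of visits to $i$ after a bad arch is thus at most $C\sum_jG(j_0,j)\,je^{-cj}$. This is $o(\phi(j_0))$ as $j_0\to\infty$. Fix a large $j_0$ and a prefix from $0$ to $(j_0,0)$ that does not return to $0$. The claim follows.

Reversal gives the bound $cx_-^i$ for paths from $(i,0)$ to $0$, when $x_-\in J_1$. The same statements hold on axis 2. If $t_1=R$, then $x_-=x_+$, and summing the product of the two bounds over $i$ gives
$$F'(R)=\infty\qquad\text{whenever }R=t_*.\tag{12}$$

**Step 2: choice of tilt.** We claim that $\mathcal C$ contains a point with $x<x_+$ and $y>y_-$.

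Suppose not. Then $x_+\in J_1$ and $y_-\in J_2$. Let $(x_+,y)$ lie on the upper boundary of $\mathcal C$. We have $y\le y_-$, and the boundary has positive slope there, because the higher points of $\mathcal C$ lie to the right. So the step law $Rp_sx_+^{s_1}y^{s_2}$ drifts strictly left and strictly up.

Started next to $(i,0)$, this walk has probability at least $c$ of reaching column $1$ at a height at least $ci$, while avoiding $D$ and axis 1. Join these crossings to the paths of Step 1, going out along axis 1 and back along axis 2. Since $y\le y_-$, each large $i$ contributes at least $c$ to $F(R)$. This contradicts $F(R)\le1$.

By symmetry, $\mathcal C$ also contains a point with $x>x_-$ and $y<y_+$.

Let $\Omega\subset J_1\times J_2$ be the relative interior of $[x_-,x_+]\times[y_-,y_+]$. Consider the points of $\Omega$ that have a point of $\mathcal C$ strictly to their north-west, and those that have one strictly to their south-east. Both sets are relatively open, and we have just shown that they are nonempty. They cover $\Omega$, since otherwise the connected open set $\mathcal C$ would lie entirely north-east or entirely south-west of a point of $J_1\times J_2$. As $\Omega$ is connected, they share a point $(\bar x,\bar y)$.

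**Step 3: analytic continuation.** Let $T(t)$ be the matrix of paths between consecutive visits to the union of $D$ and the axes. Conjugate it by $\bar x^i$ on axis 1 and by $\bar y^j$ on axis 2. Write
$$1-T=\mathcal T-\mathcal E .$$
Here $\mathcal T$ is the direct sum of the identity on $D$ and two half-line Toeplitz matrices, with symbols $1-H_1$ on $|x|=\bar x$ and $1-H_2$ on $|y|=\bar y$.

The entries of $\mathcal E$ are analytic and $O(e^{-c(|z|+|z'|)})$ for $|t|<R+\varepsilon$. Indeed, for any $(x,y)\in\mathcal C$, the bulk paths with displacement $(k,l)$ have weight $O(x^{-k}y^{-l})$. There are three kinds of entries.

- For crossings between the axes, use the north-west and south-east points of Step 2.
- For paths between axis 1 and $D$, use points of $\mathcal C$ on either side of $x=\bar x$.
- For a bad arch on axis 1, cut at its first bad point. On the two parts use $(x,y),(x',y')\in\mathcal C$ with $x<\bar x<x'$ and $y'<y$.

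Axis 2 is symmetric.

Given a Wiener–Hopf factorisation $\sigma_+\sigma_-$ of its symbol, rescaled to the unit circle, a Toeplitz matrix has inverse with entries
$$\sum_{k=0}^{\min(i,j)}[x^{k-i}]\sigma_-^{-1}\;[x^{j-k}]\sigma_+^{-1}.$$
For $|t|\le R$ and $|x|=\bar x$ we have $|H_1|\le1$. The lengths and displacements of arches generate the group $\{(n,i):(n,i,0)\in\Gamma\}$. So $H_1=1$ forces $t_1=R$ and $t^d=R^d$. Elsewhere $\operatorname{Re}(1-H_1)>0$, and the factors are analytic in $t$.

At $t=R=t_1$, the only zero on the circle is a double zero at $\bar x$. It splits into zeros $x_\pm(t)$ that are analytic in $\sqrt{R-t}$. The symbol is then $(1-x/x_+(t))(1-x_-(t)/x)$ times a nonvanishing function. That function has winding number zero, as one sees by taking $t<R$.

In all cases, the entries of $\mathcal T^{-1}$ continue locally with a bound $O(e^{\varepsilon(|z|+|z'|)})$, where $\varepsilon$ is arbitrarily small. Hence $\mathcal E\mathcal T^{-1}$ is an analytic family of compact operators on the space of sequences that are $O(e^{-c|z|/2})$. For small $t$,
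$$Z(t)=\big[\mathcal T^{-1}(1-\mathcal E\mathcal T^{-1})^{-1}\big](0,0).$$
By the analytic Fredholm theorem, $Z$ is meromorphic near every point of $|t|\le R$, with one exception. If $R=t_*$, then near $t=R$ it is meromorphic in $\sqrt{R-t}$, and likewise at the other points with $t^d=R^d$. Since $Z=1/(1-F)$, there is no pole in the closed disc with $t^d\ne R^d$.

**Step 4: conclusion.** If $R<t_*$, Pringsheim's theorem makes $R$ a pole of $Z$. Then $F$ is analytic at $R$ and $F(R)=1$. So $F(t_*)>1$ and $Z_n\sim CR^{-n}$.

If $R=t_*$, then $F(t)=F(R)-c\sqrt{R-t}+O(R-t)$, with $c>0$ by (12). Singularity analysis [FS, Chapter VI] gives the first row of the table. This completes the proof of Theorem 1.

For Theorem 2(d), give contacts with axis 1 an extra weight $y$ near $1$. This replaces $H_1$ by $yH_1$, and $t_1$ by an analytic function $t_1(y)$.

At $y=1$ we have $Z(R)<\infty$, so by irreducibility each entry of $(1-T)^{-1}$ is bounded on the closed disc. Thus $(1-\mathcal E\mathcal T^{-1})^{-1}=1+\mathcal E(1-T)^{-1}$ has no pole there. Invertibility persists for complex $y$ near $1$. Uniform singularity analysis gives
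$$Z_n(y)=C(y)\,t_1(y)^{-n}\,n^{-3/2}\,(1+O(1/n)).$$

The Hessian of $\log H_1$ in $(\log x,\log t)$ is positive definite, since the pairs (length, displacement) of arches do not lie on a line. So $\min_x\log H_1$ has positive first and second derivatives in $\log t$. Hence $-\log t_1(e^s)$ has positive first and second derivatives at $s=0$. The quasi-powers theorem [FS, Theorem IX.8] gives the Gaussian law. ∎

## 7. Proof of Corollary 3

Attach the Boltzmann weight to the departure site of each step. By (H1), some nonzero step has nonnegative coordinates, and some step moves away from each axis. So every site leads deep into the quadrant, and the same holds in reverse. Deep sites communicate, which gives (H2).

We have $M_1=a(1-w_1)$ and
$$v_1=-a\,\mathbb E[\xi;\xi_2=-1]=\tfrac a2\big(\mathbb E[\xi_2\xi]-\mathbb E[\xi_1\xi_2^2]\,(1,0)\big).$$
In $W$, the vector $\mathbb E[\xi_2\xi]$ is normal to side 1 and has length $\sqrt{\Sigma_{22}}$. The vector $(1,0)$ has length $\sqrt{\Sigma_{22}/\det\Sigma}$. This gives $\tan\delta_1$, and $\tan\delta_2$ by symmetry.

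(i) For $a\le a_c$, the matrix $P$ is substochastic, and strictly so on axis 2. Hence $F(1)<1$. For $a>a_c$, tilt the arches at the minimiser of $H_1(\cdot,t_1)$, so that they form a probability law. Then $F(t_1)$ is the probability that a sequence of independent arches returns to $0$ without leaving the quadrant. This probability is less than $1$.

(ii) The sum $\tan\delta_1+\tan\delta_2$ has the sign of $p_{(1,1)}-p_{(-1,-1)}$. Reversing time if necessary, assume that it is nonnegative, so that $\alpha\ge0$. For $c_0=1/(1-w_1-w_2+p_{(-1,-1)})$ the matrix $P$ is stochastic. It is recurrent by Lemma 5(iii), so $F(1)=1$. Since $F$ is proportional to $c_0$, the formula follows. ∎
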